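# A short proof of the exact asymptotics for the probability of hitting a remote orthant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Pan and K. Borovkov found the exact asymptotics of the probability that a multivariate random walk satisfying the Cramér condition ever enters a remote translate of the positive orthant, when the most probable entry point is the vertex. We give a short self-contained proof of their theorem under the same conditions. Splitting trajectories at their last visit to the orthant turns the hitting probability into the integral of one fixed function against the renewal measure of the Cramér-transformed walk. That integral is evaluated by a direct Fourier computation. We also obtain a simpler formula for the constant and show that it agrees with the original one.

## 1. Introduction

Suppose that $d\ge2$ insurance companies have initial reserves $sg_1,\dots,sg_d$, where $s>0$ and $g=(g_1,\dots,g_d)\in Q^+:=(0,\infty)^d$. Suppose also that their net losses between consecutive claim events form i.i.d. vectors $\xi(1),\xi(2),\dots$. Set

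$$
S(n):=\sum_{j=1}^n\xi(j),\qquad \eta(V):=\inf\{n\ge0:\ S(n)\in V\},\qquad Q:=[0,\infty)^d,\qquad G:=g+Q .
$$

The companies are ruined simultaneously when the random walk (RW) $S$ enters the orthant $sG=sg+Q$. One is therefore interested in $\mathbb P(\eta(sG)<\infty)$ as $s\to\infty$.

For two companies sharing each claim in fixed proportions, this problem was solved by Avram, Palmowski and Pistorius [1]. For general light-tailed jumps, logarithmic asymptotics were obtained in [3, 8]. Exact asymptotics were found by A. Borovkov and Mogulskii [4] for target sets whose boundary is smooth near the most probable hitting point. Pan and K. Borovkov [14] treated the case where that point is the vertex of the orthant, and proved that

$$
\mathbb P\big(\eta(sG)<\infty\big)=A\,s^{-(d-1)/2}e^{-sD(G)}(1+o(1)),\qquad s\to\infty, \tag{1}
$$

where $D$ is the second rate function and $A\in(0,\infty)$. The version for Lévy processes in [5] is deduced from (1) by time discretization. We know of no proof of (1) other than that of [14].

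That proof encloses $sG$ in an auxiliary half-space and localizes the time and place of the first entry into it, using integro-local and conditional limit theorems from [4]. The half-space is cut into three zones. Two are shown to be negligible with the help of the smooth boundary theorem of [4]. The third is handled by following the motion of the most probable point and applying the Laplace method.

We use the *last* visit to $sG$ instead. Whether a visit is the first one depends on the past of the trajectory, which is conditioned on a rare event. Whether it is the last one depends on the future, which is an unconditioned RW. This leads to the exact identity

$$
\mathbb P\big(\eta(sG)<\infty\big)=e^{-sD(G)}\sum_{n\ge0}\mathbb E f\big(S^*(n)-sg\big), \tag{2}
$$

where $S^*$ is a Cramér transform of $S$ with drift along $g$, and $f$ is an exponentially decaying function that does not depend on $s$. The shape of the target set enters only through $f$, so the corner needs no special treatment. We evaluate the sum in (2) directly. No result from [4] or [14] is used, and no local limit or renewal theorem is quoted.

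The ingredients are classical. The last-exit decomposition comes from the potential theory of RWs [15]. A change of measure followed by a renewal argument is Feller's route to Cramér's univariate ruin estimate [10], and Höglund [11] applied bivariate renewal theory to ruin in finite time. Our Lemma 3 is a form of the multivariate renewal theorem of Ney and Spitzer [13], Doney [9] and Stam [16]; see also [7, 12] and the overview in [2]. We prove it in full, using the standard Poissonization of time and the smoothing device from Chapter 10 of Breiman [6]. The contribution of this note is to show that these tools suffice for (1).

Section 2 contains the notation and the statement of the theorem, Section 3 the proofs, and Section 4 an example.

## 2. Some Preliminaries and the Main Result

Vectors are rows, $^T$ denotes transposition, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean scalar product and norm. Let $\xi$ be a generic jump with distribution $F$, and put

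$$
\psi(\theta):=\mathbb Ee^{\langle\theta,\xi\rangle},\qquad \Theta_\psi:=\{\theta\in\mathbb R^d:\psi(\theta)<\infty\}.
$$

The first two conditions of [14] are as follows.

**[C₁]** *$F$ is non-lattice, i.e. $|\mathbb Ee^{i\langle\omega,\xi\rangle}|<1$ for all $\omega\ne0$, and is not concentrated on a hyperplane.*

**[C₂]** *The interior of $\Theta_\psi$ is non-empty.*

The first rate function and the Cramér range are

$$
\Lambda(v):=\sup_{\theta\in\Theta_\psi}\big(\langle\theta,v\rangle-\ln\psi(\theta)\big),\qquad 
\Omega_\Lambda:=\{(\ln\psi)'(\theta):\theta\in\operatorname{int}\Theta_\psi\}.
$$

On $\operatorname{int}\Theta_\psi$ the function $\ln\psi$ is smooth, with a positive definite Hessian. Hence its gradient is a diffeomorphism onto the open set $\Omega_\Lambda$. The inverse map $\lambda(\cdot)$ satisfies

$$
\Lambda(v)=\langle\lambda(v),v\rangle-\ln\psi(\lambda(v)),\qquad \Lambda'(v)=\lambda(v),\qquad v\in\Omega_\Lambda. \tag{3}
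$$

For $B\subset\mathbb R^d$, the second rate function is defined by

$$
D_u(B):=\inf_{v\in B}u\Lambda(v/u),\qquad D(B):=\inf_{u>0}D_u(B).
$$

As in [14], $u_G$ denotes the point at which the last infimum is attained for $B=G$, and $r_G:=1/u_G$. The third condition is imposed with $r=r_G$.

**[C₃(r)]** *$\ rg\in\Omega_\Lambda$, $\ \lambda(rg)\in Q^+$, and $\ \langle\mathbb E\xi,\lambda(rg)\rangle<0$.*

From now on we write

$$
\alpha:=r_Gg,\qquad \lambda:=\lambda(\alpha).
$$

Let $S^*$ be the RW whose jump $\xi^*$ has distribution $e^{\langle\lambda,y\rangle}F(dy)/\psi(\lambda)$. This jump has finite moments of all orders, mean $\alpha$, and non-degenerate covariance matrix $\Sigma:=(\ln\psi)''(\lambda)=\Lambda''(\alpha)^{-1}$. For $y\in\mathbb R^d$, set

$$
\begin{aligned}
p(y)&:=\mathbb P\big(y+S(n)\in Q\text{ for some }n\ge0\big),\\
b(y)&:=\mathbf 1_Q(y)\,\mathbb P\big(y+S(n)\notin Q\text{ for all }n\ge1\big),\\
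f(y)&:=e^{-\langle\lambda,y\rangle}b(y).
\end{aligned}
$$

**Theorem 1** (Pan and Borovkov [14]). *Under conditions* [C₁], [C₂] *and* [C₃$(r_G)$], *relation* (1) *holds with*

$$
A=\frac{\int f(y)\,dy}{\sqrt{(2\pi u_G)^{d-1}\,\det\Sigma\;\alpha\Sigma^{-1}\alpha^T}}\in(0,\infty). \tag{4}
$$

The constant is written differently in [14]. To state that formula, let $\widehat H_0:=\{v:\langle\lambda,v\rangle\ge0\}$ and $\widehat H:=g+\widehat H_0$. Let $v(u)$ be the point at which the infimum defining $D_u(\widehat H)$ is attained, and put $\kappa:=v'(u_G)$. Further, set

$$
q(v):=\mathbb P\Big(\inf_{n\ge1}\langle\lambda,S^*(n)\rangle\ge\langle\lambda,v\rangle\Big),\qquad
E:=\int_{\widehat H_0}e^{-\langle\lambda,v\rangle}p(v)q(v)\,dv,
$$

$$
(\sigma_D^*)^2:=\frac{d^2}{du^2}D_u(\widehat H)\Big|_{u=u_G}+\frac{\kappa\Sigma^{-1}\kappa^T}{u_G}.
$$

The constant of [14] is

$$
\frac{E}{(2\pi)^{(d-1)/2}\,u_G^{d/2}\,\sigma^*_D\,\sqrt{\det\Sigma}}. \tag{5}
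$$

(The final formula in [14] shows $\widehat H$ as the domain of integration in $E$; the computation leading to it has $\widehat H_0$.) The next assertion serves only to compare the two formulae.

**Proposition 1.** *One has $E=\int f(y)\,dy$ and $(\sigma_D^*)^2=\alpha\Sigma^{-1}\alpha^T/u_G$. Hence* (4) *and* (5) *coincide.*

**Remark 1.** The power factor in (1) can be read off (2). The RW $S^*$ passes near $sg$ during a time window of length of order $s^{1/2}$. At each time in that window it is within a bounded distance of $sg$ with probability of order $s^{-d/2}$.

**Remark 2.** We never use the last inequality in [C₃$(r_G)$], since $\mathbb E\langle\lambda,\xi\rangle<0$ follows from the other assumptions (see (6) below). The non-lattice condition is used only in the weaker form $\mathbb Ee^{i\langle\omega,\xi\rangle}\neq1$ for $\omega\ne0$.

**Remark 3.** Let $V$ be a Borel set of positive volume whose boundary has zero volume. Suppose that $\langle\lambda,y\rangle\ge\varepsilon\|y\|-c$ on $V$ for some $\varepsilon,c>0$. With $V$ in place of $Q$ in the definitions of $p$, $b$ and $f$, the same proof shows that $\mathbb P(\eta(sg+V)<\infty)$ also has the asymptotics (1), (4). Shifted sets of this kind were proposed in [14] as a possible extension.

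## 3. Proofs

The conditions of Theorem 1 are assumed throughout. By $c,c_1$ we denote positive constants that may change from line to line. We first identify the exponent.

**Lemma 1.** *One has $\psi(\lambda)=1$ and $D(G)=\langle\lambda,g\rangle$.*

*Proof.* Since $\lambda\in Q^+$, for every $v\in G$ we have

$$
u_G\Lambda(v/u_G)\ge\langle\lambda,v\rangle-u_G\ln\psi(\lambda)\ge\langle\lambda,g\rangle-u_G\ln\psi(\lambda)=u_G\Lambda(g/u_G).
$$

Therefore $u_G\Lambda(g/u_G)=D_{u_G}(G)=D(G)\le u\Lambda(g/u)$ for all $u>0$. So the derivative of $u\mapsto u\Lambda(g/u)$ vanishes at $u_G$. By (3), that derivative equals $\Lambda(\alpha)-\langle\lambda,\alpha\rangle=-\ln\psi(\lambda)$. Thus $\psi(\lambda)=1$, and the display gives $D(G)=\langle\lambda,g\rangle$. ∎

As $\langle\lambda,\xi\rangle$ is not a.s. constant, Jensen's inequality and the strong law of large numbers now give

$$
\mathbb E\langle\lambda,\xi\rangle<\ln\psi(\lambda)=0,\qquad \langle\lambda,S(n)\rangle\to-\infty\quad\text{a.s.} \tag{6}
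$$

The next lemma is the last-exit decomposition.

**Lemma 2.** *For all $z\in\mathbb R^d$,*

$$
p(z)=\sum_{n\ge0}\mathbb E\,b(z+S(n))=e^{\langle\lambda,z\rangle}\sum_{n\ge0}\mathbb Ef(z+S^*(n)). \tag{7}
$$

*The function $f$ is continuous almost everywhere, $0\le f(y)\le e^{-\varepsilon\|y\|}$ with $\varepsilon:=\min_j\lambda_j>0$, and $\int f(y)\,dy>0$.*

*Proof.* On $Q$ one has $\langle\lambda,y\rangle\ge\varepsilon\|y\|$. This gives the bound for $f$. Together with (6), it also shows that $z+S$ a.s. visits $Q$ only finitely often, so that if there is a visit, there is a last one. By the Markov property, the last visit occurs at time $n$ with probability $\mathbb E\,b(z+S(n))$. This proves the first equality in (7). The second holds because $\psi(\lambda)=1$, so that $\mathbb P(S(n)\in dy)=e^{-\langle\lambda,y\rangle}\mathbb P(S^*(n)\in dy)$.

Since $\partial Q$ has zero volume, Fubini's theorem shows that for almost every $y$, a.s. none of the points $y+S(n)$, $n\ge0$, lies on $\partial Q$. Fix such a $y$ and consider

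$$
\mathbf 1_Q(y')\prod_{n\ge1}\big(1-\mathbf 1_Q(y'+S(n))\big),\qquad \|y'-y\|\le1 .
$$

By (6), a.s. all but finitely many factors equal $1$ on this whole ball. Each remaining factor is constant near $y$. So the product is a.s. continuous at $y'=y$. Its expectation is $b(y')$, and hence $b$ and $f$ are continuous at $y$ by dominated convergence.

Finally, if $\int f=0$, then $\int b=0$, and integrating the first equality in (7) gives $\int p=0$. This is impossible, as $p=1$ on $Q$. ∎

It remains to evaluate the last sum in (7). We will use Lévy's continuity theorem in the following standard form. If the Fourier transforms of finite measures $\nu_x$ converge pointwise to that of a finite measure $\nu$, then $\int\phi\,d\nu_x\to\int\phi\,d\nu$ for every bounded Borel function $\phi$ that is continuous $\nu$-almost everywhere.

**Lemma 3.** *Let $f$ be any Borel function that is continuous almost everywhere and satisfies $|f(y)|\le ce^{-\varepsilon\|y\|}$ for some $\varepsilon>0$. Then, as $x\to\infty$,*

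$$
x^{(d-1)/2}\sum_{n\ge0}\mathbb Ef(S^*(n)-x\alpha)\to K\int f(y)\,dy,\qquad
K:=\big((2\pi)^{d-1}\det\Sigma\;\alpha\Sigma^{-1}\alpha^T\big)^{-1/2}.
$$

*Proof.* Let $N$ be a unit-rate Poisson process independent of $S^*$, and put $X(t):=S^*(N(t))$. Since $\int_0^\infty\mathbb P(N(t)=n)\,dt=1$ for every $n\ge 0$, we have

$$
\mu_x(\cdot):=x^{(d-1)/2}\sum_{n\ge0}\mathbb P(S^*(n)-x\alpha\in\cdot\,)=x^{(d-1)/2}\int_0^\infty\mathbb P(X(t)-x\alpha\in\cdot\,)\,dt. \tag{8}
$$

We have to show that $\int f\,d\mu_x\to K\int f$.

*Step 1: smooth test functions.* Let $\mathcal F$ be the class of functions

$$
k(y)=\int e^{i\langle\omega,y\rangle}\chi(\omega)\,d\omega,\qquad \chi\in C_c^\infty(\mathbb R^d).
$$

Such a $k$ is bounded and integrable, and $\int k=(2\pi)^d\chi(0)$ by Fourier inversion. Fix $k\in\mathcal F$ and put $J(t,x):=\mathbb E\,k(X(t)-x\alpha)$. We claim that

$$
x^{(d-1)/2}\int_0^\infty J(t,x)\,dt\to K\int k(y)\,dy. \tag{9}
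$$

Let $\varphi$ be the characteristic function of $\xi^*$, and let $\rho(\omega):=\varphi(\omega)-1-i\langle\alpha,\omega\rangle$. Since $X(t)$ has characteristic function $e^{t(\varphi-1)}$,

$$
J(t,x)=\int\chi(\omega)\,e^{t\rho(\omega)}\,e^{i(t-x)\langle\alpha,\omega\rangle}\,d\omega. \tag{10}
$$

The function $\rho$ is infinitely differentiable, and

$$
\rho(\omega)=-\tfrac12\,\omega B\omega^T+o(\|\omega\|^2)\quad\text{as }\omega\to0,\qquad B:=\Sigma+\alpha^T\alpha .
$$

Also $\operatorname{Re}\rho(\omega)<0$ for $\omega\neq0$. Indeed, otherwise $\langle\omega,\xi^*\rangle\in2\pi\mathbb Z$ a.s., and the same then holds for $\xi$, contrary to [C₁]. Consequently, on a closed ball $W$ centred at $0$ and containing the support of $\chi$,

$$
\operatorname{Re}\rho(\omega)\le-c_1\|\omega\|^2,\qquad \|\rho'(\omega)\|\le c\|\omega\|. \tag{11}
$$

Put $t=x+\tau\sqrt x$ with $\tau$ fixed, and substitute $\omega=w/\sqrt x$ in (10). By (11) and dominated convergence,

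$$
x^{d/2}J(x+\tau\sqrt x,x)\to\chi(0)\int e^{-wBw^T/2+i\tau\langle\alpha,w\rangle}dw
=\frac{\int k}{\sqrt{(2\pi)^d\det B}}\;e^{-\tau^2\alpha B^{-1}\alpha^T/2}. \tag{12}
$$

To integrate this in $\tau$ we need a bound. Let $\partial$ denote differentiation in $\omega$ along $\alpha$, and let

$$
R:=(1+\sqrt t)(1+\sqrt t\,\|\omega\|).
$$

On $W$ we have $|t\,\partial\rho|\le ct\|\omega\|\le cR$, and $|t\,\partial^j\rho|\le ct\le cR^j$ for each $j\ge2$. The derivative $\partial^m(\chi e^{t\rho})$ equals $e^{t\rho}$ times a finite sum of products $\partial^{j_0}\chi\prod_{l\ge1}(t\,\partial^{j_l}\rho)$, in which $j_0+j_1+\dots=m$ and $j_l\ge1$ for $l\ge1$. Its modulus is therefore at most $cR^me^{-c_1t\|\omega\|^2}$. Integrating by parts $m$ times in (10), we obtain, for each fixed $m\ge0$ and all $t,x>0$,

$$
|t-x|^m\,|J(t,x)|\le c\,(1+\sqrt t)^m\int_W(1+\sqrt t\,\|\omega\|)^me^{-c_1t\|\omega\|^2}d\omega\le c\,(1+t)^{(m-d)/2}. \tag{13}
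$$

Let $x\ge1$. For $t\notin[x/2,2x]$ one has $|t-x|\ge(t+x)/3$, so (13) with $m=d+2$ gives $|J(t,x)|\le c(t+x)^{-d-1}$. These $t$ contribute $O(x^{(d-1)/2-d})=o(1)$ to (9).

For $t=x+\tau\sqrt x\in[x/2,2x]$, the cases $m=0$ and $m=2$ of (13) give $x^{d/2}|J(t,x)|\le c\min(1,\tau^{-2})$. As $dt=\sqrt x\,d\tau$, dominated convergence shows that the left-hand side of (9) tends to the integral of the limit in (12) over $\tau\in\mathbb R$. That integral equals

$$
\big((2\pi)^{d-1}\det B\;\alpha B^{-1}\alpha^T\big)^{-1/2}\int k .
$$

With $a:=\alpha\Sigma^{-1}\alpha^T$, one has $\det B=(1+a)\det\Sigma$ and $\alpha B^{-1}\alpha^T=a/(1+a)$. This proves (9).

*Step 2: general $f$.* Take a non-zero $k_0\in\mathcal F$ and put

$$
h(y):=\int|k_0(z)|^2e^{-\varepsilon\|y-z\|}dz .
$$

The triangle inequality gives $h(y)\ge c_1e^{-\varepsilon\|y\|}$. Moreover, $h\in\mathcal F$: one has $|k_0|^2\in\mathcal F$, and convolution with $e^{-\varepsilon\|\cdot\|}$ multiplies the corresponding $\chi$ by a smooth function. Hence $h(y)e^{i\langle\theta,y\rangle}\in\mathcal F$ for every $\theta\in\mathbb R^d$.

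By (8) and (13) with $k=h$, the measures $h(y)\mu_x(dy)$ are finite. By (8), Fubini's theorem and (9) with $k(y)=h(y)e^{i\langle\theta,y\rangle}$, their Fourier transforms converge pointwise to that of $Kh(y)\,dy$. The function $\phi:=f/h$ is bounded and continuous almost everywhere, so the continuity theorem gives $\int f\,d\mu_x\to K\int f$. ∎

*Proof of Theorem 1.* We have $\mathbb P(\eta(sG)<\infty)=p(-sg)$, so Lemmas 1 and 2 give (2). Since $sg=x\alpha$ with $x=su_G$, Lemma 3 shows that the sum in (2) equals

$$
K(su_G)^{-(d-1)/2}\int f(y)\,dy\,(1+o(1)).
$$

By Lemma 2, the integral is finite and positive. This is (1) with the constant (4). ∎

*Proof of Proposition 1.* Let $H^+:=\{v:\langle\lambda,v\rangle>0\}$ and $\tilde q:=q\,\mathbf 1_{H^+}$. Then $\tilde q(v)$ is the probability that the RW $v-S^*$ is in $H^+$ at time $0$ and never afterwards. As $\langle\lambda,\alpha\rangle>0$, this RW a.s. visits $H^+$ only finitely often. Decomposing at the last visit, as in Lemma 2, gives

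$$
\sum_{n\ge0}\mathbb E\,\tilde q(y-S^*(n))=1,\qquad y\in H^+ .
$$

The function $f$ vanishes outside $H^+\cup\{0\}$, and $\widehat H_0\setminus H^+$ has zero volume. So (7) and the substitution $y=v+S^*(n)$ yield

$$
E=\int\tilde q(v)\sum_{n\ge0}\mathbb Ef(v+S^*(n))\,dv=\int f(y)\sum_{n\ge0}\mathbb E\,\tilde q(y-S^*(n))\,dy=\int f(y)\,dy .
$$

For the second identity, put $L(t):=\ln\psi(t\lambda)$ for $t$ near $1$, and

$$
L_1:=L'(1)=\langle\lambda,\alpha\rangle,\qquad L_2:=L''(1)=\lambda\Sigma\lambda^T .
$$

For $u$ near $u_G$, define $t=t(u)$ by $uL'(t)=\langle\lambda,g\rangle$. Then $t(u_G)=1$ and $t'(u_G)=-L_1/(u_GL_2)$. For $v\in\widehat H$,

$$
u\Lambda(v/u)\ge t\langle\lambda,v\rangle-uL(t)\ge t\langle\lambda,g\rangle-uL(t),
$$

with equality throughout precisely at $v=u(\ln\psi)'(t\lambda)$. So this point is $v(u)$, and the right-hand side is $D_u(\widehat H)$. Its derivative in $u$ is $-L(t(u))$. Hence

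$$
\frac{d^2}{du^2}D_u(\widehat H)\Big|_{u=u_G}=\frac{L_1^2}{u_GL_2},\qquad
\kappa=\alpha-\frac{L_1}{L_2}\,\lambda\Sigma,\qquad
\kappa\Sigma^{-1}\kappa^T=\alpha\Sigma^{-1}\alpha^T-\frac{L_1^2}{L_2}.
$$

It follows that $(\sigma^*_D)^2=\alpha\Sigma^{-1}\alpha^T/u_G$. ∎

## 4. A Numerical Example

Formula (4) reduces the computation of $A$ to the probability of an event that does not involve $s$. Let $Y$ be independent of $S$, with independent exponential components of rates $\lambda_1,\dots,\lambda_d$. Then

$$
\int f(y)\,dy=\frac{P_0}{\lambda_1\cdots\lambda_d},\qquad P_0:=\mathbb P\big(Y+S(n)\notin Q\text{ for all }n\ge1\big).
$$

Suppose that the conditions of Theorem 1 hold and that $F$ is the normal law with mean $\mu$ and covariance matrix $\Sigma$, which the Cramér transform leaves unchanged. Then $\lambda=(\alpha-\mu)\Sigma^{-1}$, and the equation $\psi(\lambda)=1$ becomes $\alpha\Sigma^{-1}\alpha^T=\mu\Sigma^{-1}\mu^T$. Therefore $u_G^2=g\Sigma^{-1}g^T/\mu\Sigma^{-1}\mu^T$.

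The simulation in [14] used

$$
\mu=(-0.5,-0.3),\qquad \Sigma=\begin{pmatrix}1&0.4\sqrt{0.8}\\0.4\sqrt{0.8}&0.8\end{pmatrix},\qquad g=(1.5,2).
$$

For these values we get $u_G=\sqrt{20}$ and $\lambda\approx(0.5967,\,0.6672)$. Thus $D(G)=\langle\lambda,g\rangle\approx2.2294$, in agreement with [14], and (4) becomes $A\approx1.109\,P_0$.
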